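\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist{noitemsep,topsep=2pt}

\let\epsilon\varepsilon
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\sMP}{\mathsf{sMP}}
\newcommand{\asMP}{\mathsf{asMP}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\payoff}{\mathsf{payoff}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\resp}{\mathrm{resp}}

\title{\Large A Short Proof for Mean-Payoff All-Pay Bidding Games}
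\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an all-pay bidding game, an auction decides who moves a token on a graph in each turn, and both players pay what they bid. Avni, Jecker, and \v{Z}ikeli\'c determined the sure and almost-sure mean-payoff values of such games on strongly-connected graphs, under both Richman and poorman bidding, and showed that these are values of random-turn games. Their proof treats the cases by separate constructions and invariants. We give a short, self-contained proof that treats all of them at once. A player stakes a small fraction of a bounded {\em reserve}, which is a linear function of the two budgets. An inequality about a single bidding shows that the reserve grows exponentially if he wins too rarely, so he must win often enough. The only probabilistic tool is the law of large numbers for martingales.
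\end{abstract}

\section{Background, Definitions, and Summary of Results}
In a {\em bidding game} \cite{LLPU96,LLPSU99}, two players steer a token through a finite directed graph, and the right to make each move is sold at an auction. Under mean-payoff objectives, these games are closely tied to {\em random-turn games} \cite{PSSW09}, in which a coin replaces the auction. This was first shown for auctions in which only the winner pays \cite{AHC19,AHI18,AHZ19}. Avni, Jecker, and \v{Z}ikeli\'c \cite{AJZ21} established it for {\em all-pay} auctions, where pure and mixed strategies lead to different values. We give a simpler proof of their result.

\subsection{Bidding mechanisms, budget ratios, and strategies}
The players are called Max and Min. At the start of turn $t=0,1,\ldots$, the token is on a vertex $v_t$, and Max and Min hold budgets $B_t$ and $C_t$. They simultaneously bid $x_t\in[0,B_t]$ and $y_t\in[0,C_t]$, and whoever bids more chooses a successor $v_{t+1}$ of $v_t$. Ties are settled by any fixed rule. There are two payment schemes:
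\begin{itemize}
\item {\bf All-pay Richman:} $B_{t+1}=B_t-x_t+y_t$ and $C_{t+1}=C_t-y_t+x_t$.
\item {\bf All-pay poorman:} $B_{t+1}=B_t-x_t$ and $C_{t+1}=C_t-y_t$.
\end{itemize}
We scale the budgets so that $B_0+C_0=1$. Then $B_0$ and $C_0$ are the players' initial {\em ratios}, and $B_t\le 1$ for all $t$. A {\em pure} strategy maps each history to a legal bid and to the move to be made upon winning. A {\em mixed} strategy may choose these at random. All strategies that enter a probabilistic statement are measurable.

\subsection{Mean-payoff all-pay bidding games}
Throughout, $\G=\langle V,E,w\rangle$ is a finite strongly-connected graph with weights $w:V\to\Real$, and $N(v)\neq\emptyset$ is the set of successors of $v$.

\begin{definition}{\bf (Payoff and random-turn games).}
The {\em payoff} of a path $\pi=v_0,v_1,\ldots$ is $\payoff(\pi)=\liminf_{n}\frac1n\sum_{t<n}w(v_t)$. Max wants it high and Min wants it low. For $p\in[0,1]$, the game $\RT(\G,p)$ has no budgets, and an independent coin gives each move to Max with probability $p$ and to Min otherwise. Its value with respect to the expected payoff is written $\MP(\RT(\G,p))$.
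\end{definition}

\begin{definition}\label{def:value}{\bf (Sure and almost-sure values).}
Let $r\in(0,1)$ and $c\in\Real$. The conditions below must hold for every $\epsilon>0$ and every initial vertex.
\begin{itemize}
\item We write $\sMP(\G,r)=c$ if, whenever $B_0\ge r$, some pure strategy of Max yields a payoff above $c-\epsilon$ against all pure strategies of Min, and, whenever $C_0\ge 1-r$, every pure strategy of Max has a pure reply of Min that yields a payoff below $c+\epsilon$.
\item We write $\asMP(\G,r)=c$ if, whenever $B_0\ge r$, some mixed strategy of Max almost surely yields a payoff above $c-\epsilon$ against every strategy of Min, and, whenever $C_0\ge 1-r$, some mixed strategy of Min almost surely yields a payoff below $c+\epsilon$ against every strategy of Max.
\end{itemize}
\end{definition}

This asks slightly more than the definition in \cite{AJZ21}, where the ratios strictly exceed $r$ and $1-r$ and the opponent plays a pure strategy. We prove the two main theorems of that paper.

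\begin{theorem}[\cite{AJZ21}]\label{thm:rich}
Under all-pay Richman bidding, for every $r\in(0,1)$,
\[
\sMP(\G,r)=\MP\big(\RT(\G,0)\big)\qquad\text{and}\qquad \asMP(\G,r)=\MP\big(\RT(\G,\tfrac12)\big).
\]
\end{theorem}

\begin{theorem}[\cite{AJZ21}]\label{thm:poor}
Under all-pay poorman bidding, let $r\in(0,1)$, and let $Q=\frac{r}{1-r}$ be the corresponding quotient of Max's budget by Min's.
\begin{itemize}
\item If $Q>1$, then $\sMP(\G,r)=\MP\big(\RT(\G,1-\frac1Q)\big)$ and $\asMP(\G,r)=\MP\big(\RT(\G,1-\frac1{2Q})\big)$.
\item If $Q\le1$, then $\sMP(\G,r)=\MP\big(\RT(\G,0)\big)$ and $\asMP(\G,r)=\MP\big(\RT(\G,\frac Q2)\big)$.
\end{itemize}
\end{theorem}

For $Q>1$, the theorem in \cite{AJZ21} states only the lower bound on the sure value, and the upper bound is given in the body of that paper. We prove both. The next example illustrates the argument.

\begin{example}
Suppose the payoff is the fraction of biddings that Max wins, and the poorman budgets are $\frac34$ and $\frac14$. Max fixes $W$ slightly below $3$ and regards only $D=B-WC$ as available for bidding. This reserve starts positive and never exceeds $1$. Bids of $x$ and $y$ change it by $Wy-x$.

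Let Max bid $\eta D/W$ for a small constant $\eta$. A win multiplies $D$ by at least $1-\eta/W$, and a loss multiplies it by at least $1+\eta-\eta/W$. If he loses a fraction $\ell$ of the biddings, then $\ln D$ gains at least $\eta(\ell-1/W)-O(\eta^2)$ per turn. As $D$ is bounded, $\ell\le 1/W+O(\eta)$, so his payoff is close to $\frac23$ or better. Now let him bid uniformly in $[0,\eta D/W]$. This halves his expected expense, and Min must still pay $\eta D/W$ per unit of winning probability. The same count gives $\frac56$.\hfill$\triangleleft$
\end{example}

\subsection{Related work}
The proof in \cite{AJZ21} is the only one of Thms.~\ref{thm:rich} and~\ref{thm:poor} that we know. Later work applies these results to partially observed budgets \cite{AJZ23} and studies the plays generated by the known first-price strategies \cite{AAE26}. That proof reduces poorman games to auxiliary {\em asymmetric} games, whose budget tracks $B/C-W$. It establishes five inductive invariants with the help of a {\em shift function}, and three of them involve a submartingale called {\em luck}. The asymmetric budget is unbounded, so four further claims are needed to control it. The proof also uses the continuity of $\MP(\RT(\G,p))$ in $p$.

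We keep several ideas of \cite{AJZ21}: bids proportional to the available money, the update $Wy-x$, the uniform bid with an atom at zero, a threshold rule against a known bid, and the use of a submartingale. The simplification comes from three changes.
\begin{itemize}
\item We track $B-WC$ in place of $B/C-W$. It is bounded, and its update is exactly linear. This removes the auxiliary games and the claims that control their budgets.
\item One inequality, Lem.~\ref{lem:bid}, covers all three kinds of bids. Summing it against $\ln(1+z)\ge z-z^2$ replaces the shift function and all five invariants.
\item We take potentials at the target bias itself, even when it is $0$ or $1$. No continuity theorem is needed, and the cases in which pure strategies are useless need no separate argument.
\end{itemize}

The other ingredients are also borrowed. Potentials and strengths were brought to bidding games in \cite{AHC19,AHI18,AHZ19}, and Lem.~\ref{lem:path} is a form of the path inequality proved there. Lem.~\ref{lem:pot} uses the standard vanishing-discount argument; see \cite{GG04} for general results of this kind. The mixed bid in Lem.~\ref{lem:bid} is the optimal strategy of the continuous General Lotto game, and $q_\mix$ is the value of that game \cite{BC80,Mye93,SP06,Har08}. Staking a fixed fraction of a bounded capital and applying $\ln(1+z)\ge z-z^2$ is how Shafer and Vovk prove the law of large numbers \cite[Ch.~3]{SV01}.

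\subsection{Outline of the rest of the paper}
Sec.~\ref{sec:frame} bounds the payoff by a weighted count of the biddings won. Sec.~\ref{sec:main} shows how to win enough biddings and proves both theorems. We use one outside result from probability, which follows from Azuma's inequality \cite{Azu67} and the Borel--Cantelli lemma.

\medskip\noindent{\bf Law of large numbers.} {\em Let $(\F_t)$ be a filtration, and let $\xi_0,\xi_1,\ldots$ be uniformly bounded random variables such that $\xi_t$ is $\F_{t+1}$-measurable and $\E[\xi_t\mid\F_t]\ge0$. Then $\liminf_n\frac1n\sum_{t<n}\xi_t\ge0$ almost surely.}

\medskip\noindent In both applications, $\F_t$ is generated by the history before turn $t$.

\section{A Framework for Strongly-Connected Games}\label{sec:frame}
Fix $p\in[0,1]$. For $h:V\to\Real$, let
\[
(Ah)(v)=p\max_{u\in N(v)}h(u)+(1-p)\min_{u\in N(v)}h(u).
\]
We call $h$ a {\em potential} for $(\G,p)$ with constant $c\in\Real$ if $h+c=w+Ah$.

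We pass between the players by symmetry. Let $\G^-$ be the game with weights $-w$ in which Min takes the role of Max. A path with payoff at least $-a$ in $\G^-$ has payoff at most $a$ in $\G$. Moreover, if $h$ is a potential for $(\G,p)$ with constant $c$, then $-h$ is a potential for $(\G^-,1-p)$ with constant $-c$.

\begin{lemma}\label{lem:pot}
A potential exists for every $p\in[0,1]$.
\end{lemma}
\begin{proof}
By symmetry, we may assume $p>0$. The map $A$ is nonexpansive in the maximum norm and commutes with adding constants. Thus, for $\delta>0$, the contraction $g\mapsto(w+Ag)/(1+\delta)$ has a fixed point $g_\delta$. From $(1+\delta)\|g_\delta\|\le\|w\|+\|g_\delta\|$ we get $\|\delta g_\delta\|\le\|w\|$. The function $h_\delta=g_\delta-\min g_\delta$ is nonnegative and satisfies
\begin{equation}\label{eq:disc}
h_\delta+\delta g_\delta=w+Ah_\delta .
\end{equation}
Hence, for every edge $(v,u)$, we have $p\,h_\delta(u)\le(Ah_\delta)(v)\le h_\delta(v)+2\|w\|$. Since $h_\delta$ vanishes at some vertex and $\G$ is strongly connected, $h_\delta$ is bounded independently of $\delta$. Choose a sequence $\delta\to0$ along which $h_\delta\to h$ and $\delta\min g_\delta\to c$. Then $\delta g_\delta=\delta h_\delta+\delta\min g_\delta\to c$, and \eqref{eq:disc} becomes $h+c=w+Ah$.
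\end{proof}

Fix a potential $h$ with constant $c$. Let $v^+$ and $v^-$ be successors of $v$ that maximize and minimize $h$, respectively. The {\em strength} of $v$ is $s(v)=h(v^+)-h(v^-)\ge0$.

\begin{lemma}\label{lem:path}
Let $\pi=v_0,v_1,\ldots$ be a path, and let $I_0,I_1,\ldots\in\{0,1\}$ be such that $v_{t+1}=v_t^+$ whenever $I_t=1$. Then
\begin{equation}\label{eq:path}
\payoff(\pi)\ \ge\ c+\liminf_{n}\frac1n\sum_{t<n}s(v_t)(I_t-p).
\end{equation}
Moreover, $\MP(\RT(\G,p))=c$ from every initial vertex, and $\MP(\RT(\G^-,1-p))=-c$.
\end{lemma}
\begin{proof}
We have $h(v_t)+c=w(v_t)+h(v_t^-)+p\,s(v_t)$ and $h(v_{t+1})\ge h(v_t^-)+I_t\,s(v_t)$. Together they give
\[
w(v_t)\ \ge\ c+s(v_t)(I_t-p)+h(v_t)-h(v_{t+1}).
\]
The $h$-terms telescope, and \eqref{eq:path} follows.

In $\RT(\G,p)$, let Max always move from $v$ to $v^+$, and let $I_t$ indicate that the coin selects him. The terms $s(v_t)(I_t-p)$ are bounded and have conditional mean $0$. By \eqref{eq:path} and the law of large numbers, the payoff is almost surely at least $c$. By symmetry, Min can keep it almost surely at most $c$. So the value is $c$. The same argument applied to $-h$ gives the value of $\RT(\G^-,1-p)$.
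\end{proof}

\section{Mean-Payoff All-Pay Richman and Poorman Games}\label{sec:main}
We construct three kinds of strategies for Max: pure, mixed, and {\em responding}. A responding strategy is a pure strategy chosen after a pure strategy of Min has been fixed, so in each turn Max can compute her bid before making his own. We associate a continuous function of $W>0$ with each kind:
\[
q_\pure(W)=\max\Big(0,1-\frac1W\Big),\qquad
q_\mix(W)=\begin{cases}\frac W2&\text{if }W\le1,\\[2pt] 1-\frac1{2W}&\text{if }W>1,\end{cases}\qquad
q_\resp(W)=\min(W,1).
\]

\subsection{A single bidding}
The next lemma says that Max either wins his share of a stake $\sigma$ or is compensated in money, where Min's money counts $W$ times as much as his own.

\begin{lemma}\label{lem:bid}
Let $k\in\{\pure,\mix,\resp\}$, $\sigma\ge0$, and $W>0$, with $W<1$ if $k=\resp$. There is a bid $x\in[0,\sigma]$, which is respectively a constant, a random variable, or a function of $y$, such that for every $y\ge0$,
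\begin{equation}\label{eq:bid}
\E\big[\,\sigma\cdot\mathbf 1_{x>y}+\min(Wy,\sigma)-x\,\big]\ \ge\ \sigma\, q_k(W).
\end{equation}
\end{lemma}
\begin{proof}
If $\sigma=0$, bid $0$. Otherwise, scale the bids so that $\sigma=1$.

{\em Pure.} If $W\le1$, bid $0$. If $W>1$, bid $1/W$. Then $x>y$ or $Wy\ge1$, so the left side is at least $1-1/W$.

{\em Mixed.} Let $m=\min(1,1/W)$. With probability $Wm$, bid uniformly in $[0,m]$, and otherwise bid $0$. Then $\Pr[x>y]=Wm-\min(Wy,Wm)\ge Wm-\min(Wy,1)$ and $\E[x]=Wm^2/2$. So the left side is at least $Wm-Wm^2/2=q_\mix(W)$.

{\em Responding.} If $y\ge1$, bid $0$, and the left side is $\min(Wy,1)\ge W$. If $y<1$, bid $x=1-W(1-y)$, which lies in $(y,1]$. The left side is then $1+Wy-x=W$.
\end{proof}

\subsection{The reserve}
The payment scheme enters the proof only here. Define Max's {\em exchange rate} to be $Q=1$ under Richman bidding and $Q=\frac r{1-r}$ under poorman bidding. Suppose $B_0\ge r$ and $0<W<Q$. Max's {\em reserve} is
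\[
D_t=B_t\quad\text{(Richman)},\qquad\qquad D_t=B_t-WC_t\quad\text{(poorman)}.
\]
In both cases, the budget updates immediately give
\begin{equation}\label{eq:reserve}
D_0>0,\qquad D_t\le B_t\le1,\qquad D_{t+1}\ge D_t-x_t+Wy_t .
\end{equation}

\subsection{Optimal strategies}
\begin{lemma}\label{lem:main}
Let $B_0\ge r$, $k\in\{\pure,\mix,\resp\}$, $p=q_k(Q)$, and $\epsilon>0$. From every vertex, Max has a strategy of kind $k$ that yields a payoff above $\MP(\RT(\G,p))-\epsilon$. This holds almost surely if $k=\mix$, and surely otherwise.
\end{lemma}
\begin{proof}
Take a potential for $(\G,p)$, and let $S=\max_v s(v)$. Choose $W\in(0,Q)$, with $W<1$ if $k=\resp$, and $\eta>0$ such that $q=q_k(W)$ satisfies
\[
\eta S\le\tfrac12\qquad\text{and}\qquad \eta S^2+S\,|p-q|<\epsilon .
\]
This is possible since $q_k(W)\to p$ as $W$ increases to $Q$, or to $\min(Q,1)$ if $k=\resp$. In turn $t$, Max plays as follows:
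\begin{itemize}
\item He bids as in Lem.~\ref{lem:bid}, with the stake $\sigma_t=\eta\,s(v_t)\,D_t$.
\item If he wins, he moves to $v_t^+$.
\end{itemize}
Let $I_t=\mathbf 1_{x_t>y_t}$, so ties count as losses, and let
\[
z_t=\frac{\min(Wy_t,\sigma_t)-x_t}{D_t}.
\]
If $D_t>0$, then $x_t\le\sigma_t\le D_t/2\le B_t$, so the bid is legal. Also $|z_t|\le\eta S\le\frac12$, and \eqref{eq:reserve} gives $D_{t+1}\ge D_t(1+z_t)>0$. Thus the reserve stays positive and the strategy is well defined. Since $\ln(1+z)\ge z-z^2$ for $z\ge-\frac12$, every play satisfies
\begin{equation}\label{eq:log}
0\ \ge\ \ln D_n\ \ge\ \ln D_0+\sum_{t<n}z_t-n\,\eta^2S^2 .
\end{equation}

Now let $\xi_t=\eta\,s(v_t)(I_t-q)+z_t$, so $|\xi_t|\le1$. Divide \eqref{eq:bid} by $D_t$. In the pure and responding cases, this gives $\xi_t\ge0$. In the mixed case, it gives $\E[\xi_t\mid\F_t]\ge0$, because the two bids are independent given the history. Hence $\liminf_n\frac1n\sum_{t<n}\xi_t\ge0$, surely in the first two cases and almost surely in the third, by the law of large numbers. By \eqref{eq:log}, $\limsup_n\frac1n\sum_{t<n}z_t\le\eta^2S^2$. Subtracting and dividing by $\eta$, we obtain
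\[
\liminf_n\frac1n\sum_{t<n}s(v_t)(I_t-q)\ \ge\ -\eta S^2 .
\]
Replacing $q$ by $p$ changes each term by at most $S|p-q|$. By Lem.~\ref{lem:path}, the payoff is therefore at least $\MP(\RT(\G,p))-\eta S^2-S|p-q|>\MP(\RT(\G,p))-\epsilon$.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{thm:rich} and~\ref{thm:poor}]
Both theorems assert that
\begin{equation}\label{eq:values}
\sMP(\G,r)=\MP\big(\RT(\G,q_\pure(Q))\big)\qquad\text{and}\qquad\asMP(\G,r)=\MP\big(\RT(\G,q_\mix(Q))\big).
\end{equation}
The guarantees that Def.~\ref{def:value} requires of Max are the pure and mixed cases of Lem.~\ref{lem:main}.

For Min, apply Lem.~\ref{lem:main} to $\G^-$. Her ratio is at least $1-r$, so her exchange rate is $1/Q$. By Lem.~\ref{lem:path} and symmetry, she has a strategy of kind $k$ that keeps the payoff in $\G$ below $\MP\big(\RT(\G,1-q_k(1/Q))\big)+\epsilon$. The guarantees required of Min are the responding and mixed cases, since
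\[
1-q_\resp(1/Q)=q_\pure(Q)\qquad\text{and}\qquad 1-q_\mix(1/Q)=q_\mix(Q).\qedhere
\]
\end{proof}

\begin{remark}{\bf (Taxman bidding).}
Suppose a fraction $\rho\in[0,1]$ of each bid goes to the opponent and the rest is lost. Values for this scheme are stated without proof in \cite{AJZ21}. The argument above shows that they are given by \eqref{eq:values} with
\[
Q=\frac{r+\rho(1-r)}{(1-r)+\rho r}.
\]
Indeed, for $0<a<\frac r{1-r}$, the reserve $D_t=(B_t-aC_t)/(1+a\rho)$ satisfies \eqref{eq:reserve} for every $W\le\frac{a+\rho}{1+a\rho}$, and this bound tends to $Q$ as $a\to\frac r{1-r}$. Exchanging the players again replaces $Q$ by $1/Q$.\hfill$\triangleleft$
\end{remark}

\section{Conclusions}
The values found in \cite{AJZ21} depend on three things that can be handled separately. The graph supplies the strengths, the payment scheme supplies an exchange rate $Q$, and a single bidding turns $Q$ into the bias of a coin. For mixed strategies, that bias is the value of a General Lotto game, which explains why its formula changes at $Q=1$. As in \cite{AJZ21}, the pure and mixed strategies depend only on the current vertex and budgets. Our argument relies on strong connectivity and on averaging over many turns, so it does not address all-pay reachability games.

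\end{document}
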